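\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem,hyperref}
\hypersetup{colorlinks,allcolors=blue}
\setlist[enumerate]{leftmargin=*,itemsep=0.1cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pD}{{}^{p}D}
\newcommand{\bs}{{\bar s}}
\newcommand{\be}{{\bar\eta}}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\title[Length of perverse sheaves in family]{Generic constancy of the length of perverse sheaves in family: a short proof}
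\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:\cX\to S$ be a family of varieties over a smooth, geometrically connected base of characteristic $0$, and let $\cP$ be a universally locally acyclic relative perverse $\Ql$-sheaf on $\cX$. Cadoret and Liu proved that, over a dense open subset of $S$, the length of $\cP$ on the geometric fibers is constant, and simplicity and semisimplicity are inherited from the geometric generic fiber. We give a short proof. It takes a composition series on the total space and controls monodromy by counting connected components of finite \'etale covers. It needs no resolution of singularities, no nearby cycles and no relative perverse $t$-structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\noindent Let $f:\cX\to S$ be a separated morphism of finite type whose base is a smooth, geometrically connected variety over a field $k$ of characteristic $0$. Write $\eta$ for the generic point of $S$. A constructible $\Ql$-complex $\cP$ on $\cX$ is a \emph{relative perverse sheaf} if its restriction to each geometric fiber $\cX_\bs$ is perverse. These restrictions have finite length, and one would like to know how their composition series depend on $\bs$. When $f$ is an abelian scheme, this question comes up in the study of the Tannaka groups attached to $\cP$; see \cite[\S 1]{CL}. For local systems the answer is classical.

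\begin{fact}[Pink, see {\cite[Thm.~8.18.2]{Katz}}]\label{Fact:Pink}
Assume that $f$ is smooth with geometrically connected fibers, and let $\cL$ be a $\Ql$-local system on $\cX$. Up to conjugation, the image of $\pi_1(\cX_\bs)$ in the monodromy representation of $\cL$ is the same for all geometric points $\bs$ of some non-empty open subscheme of $S$.
\end{fact}

\noindent For perverse sheaves the answer is the main theorem of Cadoret and Liu \cite[Thm.~1.2]{CL}. The purpose of this note is to give a short proof of it, in the following form.

\begin{theorem}\label{MT}
Let $\cP$ be a relative perverse sheaf on $\cX$. There is a non-empty open subscheme $S^\circ\subset S$ such that, for all geometric points $\be$ over $\eta$ and $\bs$ of $S^\circ$:
\begin{enumerate}
\item $\length_{\Perv(\cX_\bs)}(\cP|_{\cX_\bs})=\length_{\Perv(\cX_\be)}(\cP|_{\cX_\be})$;
\item $\cP|_{\cX_\bs}$ is semisimple if and only if $\cP|_{\cX_\be}$ is semisimple.
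\end{enumerate}
In particular, $\cP|_{\cX_\bs}$ is simple if and only if $\cP|_{\cX_\be}$ is simple.
\end{theorem}

\noindent The statement in \cite{CL} assumes in addition that $\cP$ is universally locally acyclic (ULA), and asserts (1) and the ``if'' part of (2). We do not revisit its Tannakian applications.

The proof in \cite[\S 4.1]{CL} starts from the simple factors of $\cP|_{\cX_\be}$, which have to be transported to $\cX_\bs$. For this, their supports are desingularized and spread out over a cover of $S$. Their local systems are extended over absolutely integrally closed valuation rings, using specialization of tame fundamental groups. Their nearby cycles are then computed by means of a relative intermediate extension, within the theory of Hansen and Scholze \cite{HS}. More recently, Zurbuchen \cite[\S 1]{Z} has compared the fibers through a relative decomposition series, without the ULA assumption and over far more general bases than ours. He works with the simple subquotients on the generic fiber, assumed to have geometrically irreducible supports. He spreads out their intermediate extensions to ULA relative perverse sheaves, and identifies these with the graded pieces by means of \cite{HS}.

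We share with both works the reduction to local systems through composition series and intermediate extensions. The argument is shortened by three observations.

\begin{enumerate}[label=(\alph*)]
\item One can take the composition series in the ordinary category of perverse sheaves on the \emph{total space} $\cX$. Its factors are defined on the whole family from the start, so no sheaf has to be descended or spread out, and no cover of $S$ is needed. The factors need not stay simple on the fibers. They become semisimple of constant length, which is enough.
\item An $\ell$-adic monodromy group has only finitely many simple modules over $\Fl$. Hence there is a single open subset of $S$ over which \emph{all} its finite covers have a constant number of components in the fibers. This count determines the monodromy of the fibers. It reproves Fact \ref{Fact:Pink}, with no connectedness assumption on the fibers and no Frattini argument. The device of controlling infinitely many torsion sheaves by finitely many simple constituents comes from \cite[\S 6.1]{BBD}.
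\item Whether an extension splits on a fiber can be read off from the dimensions of three Hom spaces, and these are generically constant. So no specialization functor is needed for (2).
\end{enumerate}

\noindent Apart from textbook properties of $\pi_1$ and of \'etale cohomology, we use only Facts \ref{Fact:BBD} and \ref{Fact:Deligne} below. Neither says anything about simplicity or length in a family. A few more lines give Theorem \ref{MT} in every characteristic different from $\ell$ (Remark \ref{Rem:p}).

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{Sec:Review} recalls what we need about perverse sheaves and their restrictions to general fibers. Section \ref{Sec:Spec} carries out (b). Theorem \ref{MT} is proved in Section \ref{Sec:Proofs}.

\medskip
\begin{center}\textbf{Notation and conventions}\end{center}
\medskip

\noindent Varieties are separated and of finite type over their base field, and $\dim\emptyset=-\infty$. For a variety $Y$, we write $D^b_c(Y)$ for the bounded constructible derived category with $\Ql$-coefficients, $\pD^{\le a}$ and $\pD^{\ge a}$ for the perverse $t$-structure, $\Perv(Y)$ for its heart and $D$ for Verdier duality. Tate twists are omitted.

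A geometric point is a morphism from the spectrum of an arbitrary algebraically closed field. A statement holds \emph{for general $\bs$} if it holds for all geometric points $\bs$ of some non-empty open subscheme of $S$; these include all geometric points over $\eta$. Finitely many such statements hold simultaneously for general $\bs$. A number or a property depending on $\bs$ is \emph{generically constant} if it is the same for all geometric points of some non-empty open subscheme of $S$.

In Sections \ref{Sec:Review} and \ref{Sec:Spec}, the field $k$ is algebraically closed.

\section{Perverse sheaves on general fibers}\label{Sec:Review}

\subsection{Absolute setting}

\begin{fact}[{\cite[1.4.24, 1.4.26, 4.0, 4.3.1, 4.3.2]{BBD}}]\label{Fact:BBD}
Let $Y$ be a variety over an algebraically closed field.
\begin{enumerate}
\item A complex $K\in D^b_c(Y)$ lies in $\pD^{\le a}$ if and only if $\dim\supp\cH^m(K)\le a-m$ for all $m$. It lies in $\pD^{\ge a}$ if and only if $DK\in\pD^{\le -a}$.
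\item Let $j:V\hookrightarrow Y$ be an open immersion with closed complement $i:Z\hookrightarrow Y$. For $Q\in\Perv(V)$, the intermediate extension $j_{!*}Q$ is the unique extension $K\in D^b_c(Y)$ of $Q$ such that $i^*K$ and $i^*DK$ lie in $\pD^{\le -1}$. The additive functors $j_{!*}$ and $i_*$ send simple perverse sheaves to simple perverse sheaves.
\item Every object of $\Perv(Y)$ has finite length. The simple objects are the $j_{!*}\cL[\dim V]$, where $j:V\hookrightarrow Y$ is a smooth connected locally closed subvariety and $\cL$ is a simple local system on $V$. In this description, $V$ may be replaced by any non-empty open subset.
\end{enumerate}
\end{fact}

\subsection{Relative setting}
Put $n:=\dim S$. For a separated $S$-scheme of finite type $\cX$, a complex $K\in D^b_c(\cX)$ and a geometric point $\bs$ of $S$, set
\[
K_{[\bs]}:=K|_{\cX_\bs}[-n].
\]

\begin{fact}\label{Fact:Deligne}
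Let $f:\cX\to S$ be separated and of finite type.
\begin{enumerate}
\item With coefficients in $\Fl$ or $\Ql$, the functor $Rf_!$ preserves bounded constructible complexes and commutes with base change.
\item For $K\in D^b_c(\cX)$, put $D_{\cX/S}K:=R\mathcal{H}om(K,f^!\Ql)$. Then $(D_{\cX/S}K)|_{\cX_\bs}\simeq D(K|_{\cX_\bs})$ for general $\bs$.
\end{enumerate}
\end{fact}

\noindent For (1), see \cite[XVII, 5.2.6, 5.3.6]{SGA4} and \cite[1.1.2]{WeilII}. Assertion (2) is a standard form of Deligne's generic base change theorem \cite[Thm.~1.9]{Finitude}; see \cite[1.1.7]{KL}.\footnote{It also follows from \cite[Thm.~2.13]{Finitude} and \cite[Prop.~3.4 (ii)]{HS}. The appendix of \cite{Z} treats these generic statements in detail for $\Ql$-coefficients.} Since $S$ is smooth of dimension $n$, we have $DK\simeq (D_{\cX/S}K)[2n]$, so (2) reads
\begin{equation}\label{Eq:Dual}
(DK)_{[\bs]}\simeq D(K_{[\bs]})\quad\text{for general }\bs.
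\end{equation}
The following consequences are well known.

\begin{lemma}\label{Lem:Fibers}
Let $K,K'\in D^b_c(\cX)$.
\begin{enumerate}
\item If $K$ lies in $\pD^{\le a}$ (resp.\ $\pD^{\ge a}$), so does $K_{[\bs]}$ for general $\bs$.
\item Let $j:V\hookrightarrow\cX$ be an open immersion and $Q\in\Perv(V)$. For general $\bs$, the complex $Q_{[\bs]}$ is perverse and $(j_{!*}Q)_{[\bs]}\simeq j_{\bs\,!*}(Q_{[\bs]})$.
\item The dimension of $\Hom(K_{[\bs]},K'_{[\bs]})$ is finite and generically constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $K\in\pD^{\le a}$, and let $Z_m$ be the closure of the support of $\cH^m(K)$. Only finitely many $Z_m$ are non-empty. By the theorem on fiber dimension, for general $\bs$ and all $m$,
\[
\dim Z_{m,\bs}\le \dim Z_m-n\le a-(m+n).
\]
As $\cH^{m+n}(K_{[\bs]})$ is supported on $Z_{m,\bs}$, we get $K_{[\bs]}\in\pD^{\le a}$. The other case follows by applying this to $DK$ and using \eqref{Eq:Dual}.

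(2) Let $i$ be the complementary closed immersion and $M:=j_{!*}Q$, so that $i^*M$ and $i^*DM$ lie in $\pD^{\le-1}$. By (1) and \eqref{Eq:Dual}, for general $\bs$ the complex $j_\bs^*M_{[\bs]}=Q_{[\bs]}$ is perverse, while
\[
i_\bs^*M_{[\bs]}=(i^*M)_{[\bs]}\quad\text{and}\quad i_\bs^*D(M_{[\bs]})\simeq(i^*DM)_{[\bs]}
\]
lie in $\pD^{\le-1}$. Now apply Fact \ref{Fact:BBD} (2).

(3) By Verdier duality on $\cX_\bs$, the space $\Hom(K_{[\bs]},K'_{[\bs]})$ is dual to $H^0_c(\cX_\bs,K_{[\bs]}\otimes D(K'_{[\bs]}))$. By \eqref{Eq:Dual} and Fact \ref{Fact:Deligne} (1), for general $\bs$ the latter is the stalk at $\bs$ of the constructible sheaf $R^{-2n}f_!(K\otimes DK')$. This sheaf is lisse on a non-empty open subscheme of $S$.
\end{proof}

\section{Specialization of monodromy}\label{Sec:Spec}

\noindent Let $g:V\to S$ be a smooth separated morphism of finite type and of relative dimension $d$, with $V$ non-empty and connected. Let $\cL$ be a $\Ql$-local system on $V$, corresponding to a representation $W$ of $\pi_1(V)$, and let $G\subset\GL(W)$ be the image of $\pi_1(V)$. It is a profinite group. For a connected component $C$ of a geometric fiber $V_\bs$, let $H_C\subset G$ be the image of $\pi_1(C)$. It is a closed subgroup, well defined up to conjugation.

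\begin{proposition}\label{Prop:Mono}
There are an integer $r\ge1$ and a closed normal subgroup $N\subset G$ such that, for general $\bs$, the fiber $V_\bs$ has $r$ connected components and $H_C=N$ for each of them.
\end{proposition}

\begin{proof}
\emph{The generic fiber.} Let $\be$ be given by an algebraic closure of $k(\eta)$, and let $r$ be the number of connected components of $V_\be$. Since $V$ is normal and connected, $\pi_1(V_\eta)\to\pi_1(V)$ is surjective \cite[V, 8.2]{SGA1}. So the image $N$ in $G$ of the kernel of $\pi_1(V_\eta)\to\pi_1(\eta)$ is a closed normal subgroup. This kernel is the image of $\pi_1(C)$, for every component $C$ of $V_\be$. Indeed, this is the homotopy exact sequence \cite[IX, 6.1]{SGA1} for $V_\eta$, viewed as a geometrically connected variety over the algebraic closure of $k(\eta)$ in $k(V)$. Thus $H_C=N$ for all components $C$ of $V_\be$.

\smallskip
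\emph{The open subset.} The group $G$ preserves a lattice over the ring of integers of a finite extension of $\mathbb{Q}_\ell$. The kernel $G_1$ of its action on the reduction of this lattice is an open normal pro-$\ell$ subgroup. If $F$ is a simple finite continuous $\Fl[G]$-module, then $F^{G_1}$ is non-zero and $G$-stable, so $F$ is a module over the finite group $G/G_1$. Hence there are only finitely many such $F$, up to isomorphism.

Regard finite continuous $\Fl[G]$-modules as locally constant sheaves on $V$. By Fact \ref{Fact:Deligne} (1), there is a non-empty open $S^\circ\subset S$ on which $R^mg_!F$ is locally constant for all $m$ and all simple $F$. Locally constant constructible sheaves are stable under kernels, cokernels and extensions. By the long exact sequence and induction on the length of $F$, the sheaves $R^mg_!F$ are therefore locally constant on $S^\circ$ for \emph{every} finite continuous $\Fl[G]$-module $F$.

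\smallskip
\emph{Counting components.} Let $G'\subset G$ be an open normal subgroup, and $V'\to V$ the corresponding Galois cover. Take $F=\Fl[G/G']$. The stalk of $R^{2d}g_!F$ at $\bs$ is $H^{2d}_c(V'_\bs,\Fl)$. Since $V'_\bs$ is smooth of pure dimension $d$, the dimension of this stalk is the number of connected components of $V'_\bs$. Those lying over a component $C$ of $V_\bs$ correspond to the orbits of $H_C$ on $G/G'$. Comparing the stalks at $\bs$ and $\be$, we get
\begin{equation}\label{Eq:Count}
\sum_{C\in\pi_0(V_\bs)}[G:G'H_C]=r\,[G:G'N]
\end{equation}
for every geometric point $\bs$ of $S^\circ$ and every $G'$.

Fix such an $\bs$. We use \eqref{Eq:Count} three times.
\begin{itemize}[leftmargin=*,label=-]
\item For $G'=G$, it says that $V_\bs$ has $r$ components.
\item For $G'\supset N$, the right side is $r[G:G']$ and each of the $r$ terms on the left is at most $[G:G']$. So $H_C\subset G'$ for all $C$. As $N$ is the intersection of these $G'$, we get $H_C\subset N$.
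\item For arbitrary $G'$, each term on the left is now at least $[G:G'N]$. So $G'H_C=G'N$ for all $C$. As $H_C$ and $N$ are closed, intersecting over all $G'$ gives $H_C=N$.\qedhere
\end{itemize}
\end{proof}

\section{Proofs}\label{Sec:Proofs}

\subsection{Preliminary reductions}
We may assume that $k$ is algebraically closed. Indeed, $S_{\bar k}$ is smooth and connected, every geometric point of $S$ lifts to $S_{\bar k}$, and the image in $S$ of a proper closed subset of $S_{\bar k}$ is a proper closed subset.

Put $K:=\cP[n]$ and $M:={}^p\cH^0(K)\in\Perv(\cX)$. Apply Lemma \ref{Lem:Fibers} (1) to ${}^p\tau^{\le-1}K$, $M$ and ${}^p\tau^{\ge1}K$. For general $\bs$, their images under $(-)_{[\bs]}$ lie in $\pD^{\le-1}$, $\Perv(\cX_\bs)$ and $\pD^{\ge1}$ respectively. The truncation triangles of $K$ then give
\[
M_{[\bs]}\simeq{}^p\cH^0(K_{[\bs]})={}^p\cH^0(\cP|_{\cX_\bs})=\cP|_{\cX_\bs}.
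\]
So Theorem \ref{MT} follows from the next statement.

\begin{theorem}\label{MTBis}
Assume $k$ algebraically closed, and let $M\in\Perv(\cX)$. Then $M_{[\bs]}$ is perverse for general $\bs$. Its length and the property of being semisimple are both generically constant.
\end{theorem}

\subsection{Proof of Theorem \ref{MTBis}}
The first assertion is Lemma \ref{Lem:Fibers} (1). We prove the second by induction on the length of $M$, the case $M=0$ being trivial.

\subsubsection{Simple objects}\label{Par:Simple}
Suppose that $M$ is simple, and write $M=j_{!*}\cL[\dim V]$ as in Fact \ref{Fact:BBD} (3). If $V$ does not dominate $S$, then $M_{[\bs]}=0$ for general $\bs$, and we are done. So assume that it does. Direct image by a closed immersion commutes with restriction to fibers and preserves simple objects. We may therefore replace $\cX$ by the closure of $V$, so that $j$ is an open immersion. By generic smoothness, after shrinking $V$ we may also assume that $V\to S$ is smooth, of relative dimension $d=\dim V-n$.

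Let $W$, $G$, $N$ and $r$ be as in Section \ref{Sec:Spec}. The representation $W$ of $G$ is simple and $N$ is normal in $G$. So the socle of $W|_N$, being non-zero and $G$-stable, is all of $W$ (Clifford's argument). Thus $W|_N$ is semisimple, of length $e$, say. By Proposition \ref{Prop:Mono}, for general $\bs$ the restriction of $\cL$ to each of the $r$ components of $V_\bs$ is a direct sum of $e$ simple local systems. By Fact \ref{Fact:BBD} (3), the perverse sheaf $\cL|_{V_\bs}[d]$ is then semisimple of length $re$. On the other hand, Lemma \ref{Lem:Fibers} (2) gives
\[
M_{[\bs]}\simeq j_{\bs\,!*}(\cL|_{V_\bs}[d])\quad\text{for general }\bs.
\]
By Fact \ref{Fact:BBD} (2), $M_{[\bs]}$ is semisimple of length $re$ for general $\bs$.

\subsubsection{Extensions}
If $M$ has length at least $2$, choose an exact sequence $0\to A\to M\to B\to0$ in $\Perv(\cX)$ with $A,B\ne0$. The theorem holds for $A$ and $B$ by induction. For general $\bs$, the restricted distinguished triangle has perverse terms, so it is an exact sequence
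\begin{equation}\label{Eq:Ext}
0\to A_{[\bs]}\to M_{[\bs]}\to B_{[\bs]}\to0
\end{equation}
in $\Perv(\cX_\bs)$. Length is additive, so the length of $M_{[\bs]}$ is generically constant.

The object $M_{[\bs]}$ is semisimple if and only if $A_{[\bs]}$ and $B_{[\bs]}$ are semisimple and \eqref{Eq:Ext} splits. It remains to see that the splitting of \eqref{Eq:Ext} is generically constant. Consider the exact sequence
\[
0\to\Hom(B_{[\bs]},A_{[\bs]})\to\Hom(B_{[\bs]},M_{[\bs]})\to\Hom(B_{[\bs]},B_{[\bs]}).
\]
The sequence \eqref{Eq:Ext} splits if and only if the last map is onto, that is, if and only if
\[
\dim\Hom(B_{[\bs]},M_{[\bs]})=\dim\Hom(B_{[\bs]},A_{[\bs]})+\dim\Hom(B_{[\bs]},B_{[\bs]}).
\]
All three dimensions are generically constant by Lemma \ref{Lem:Fibers} (3). This proves Theorem \ref{MTBis}, and hence Theorem \ref{MT}.\qed

\begin{remark}\label{Rem:p}
Theorem \ref{MT} also holds if $k$ has characteristic $p>0$ with $p\ne\ell$. Characteristic $0$ was used only in \S\ref{Par:Simple}, to make $V\to S$ smooth. In general, choose a transcendence basis $t_1,\dots,t_d$ of $k(V)$ over $k(S)$, and let $E$ be the separable closure of $k(S)(t_1,\dots,t_d)$ in $k(V)$. Then $E$ is the function field of a connected affine variety $V_1$ which is \'etale over $\mathbb{A}^d_S$, and $k(V)/E$ is finite and purely inseparable. After shrinking $V$ and $V_1$, we obtain a finite radicial surjective $S$-morphism $V\to V_1$. This morphism and its base changes to the points $\bs$ are universal homeomorphisms, so they induce equivalences on local systems and on perverse sheaves. Applying Proposition \ref{Prop:Mono} to $V_1\to S$ shows again that $\cL|_{V_\bs}[d]$ is semisimple of length $re$ for general $\bs$. The rest of the proof is unchanged.
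\end{remark}

\end{document}
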